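# A short proof that the Aldous martingale is the most exciting game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhoff-Veraguas and Beiglböck proved that the diffusion $dM_t=\frac{\sin(\pi M_t)}{\pi\sqrt{1-t}}\,dB_t$ is the unique win-martingale of minimal specific relative entropy with respect to Brownian motion. We give a one-page proof. It applies Itô's formula once, to a smooth bounded function. The resulting identity gives the lower bound and uniqueness by Fatou's lemma, and attainment by monotone convergence. It also gives an exact formula for the excess entropy of every competitor.

## 1. Introduction

### The theorem

Fix $x_0\in(0,1)$. A *win-martingale* is a continuous martingale $(M_t)_{t\in[0,1]}$, on any filtered probability space, such that $M_0=x_0$, $M_1\in\{0,1\}$ almost surely, and the quadratic variation is absolutely continuous: $d\langle M\rangle_t=\Sigma_t\,dt$. Put

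$$\psi(r)=r-1-\log r,\qquad \psi(0)=\psi(\infty)=\infty .$$

The function $\psi:[0,\infty]\to[0,\infty]$ is continuous and vanishes only at $1$. The *specific relative entropy* of $M$ with respect to Brownian motion is

$$h(M)=\frac12\,\mathbb E\int_0^1\psi(\Sigma_t)\,dt\in[0,\infty].$$

It depends only on the law of $M$. The notion is due to Gantert [6]. Exactly as in [2, Section 3], the integral formula is taken as the definition.

**Theorem 1** (Backhoff-Veraguas and Beiglböck [2]). *The equation*

$$dM_t=\frac{\sin(\pi M_t)}{\pi\sqrt{1-t}}\,dB_t\quad(0\le t<1),\qquad M_0=x_0, \tag{1}$$

*has a unique solution, and this solution extends continuously to a win-martingale. Its law is the unique minimizer of $h$ among all laws of win-martingales. The minimum is*

$$V=\frac{x_0(1-x_0)-1}{2}-\log\frac{\sin(\pi x_0)}{\pi}.$$

The solution of (1) is called the *Aldous martingale*, after the problem posed in [1].

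### Previous proofs

I know of two proofs.

The original proof [2, Section 5 of the arXiv version] consists of eight lemmas and an approximation argument. Feller's test shows that the candidate does not reach $\{0,1\}$ early. Its cost function is computed and shown to solve a Hamilton–Jacobi–Bellman (HJB) equation. This gives optimality within a restricted class of competitors. A general competitor is then stopped near the boundary and pasted to a copy of the candidate. The pasting error is controlled by comparison with the true value function and with an auxiliary lower bound.

Backhoff, Wang and Zhang [3] prove a version for any number of players, which contains Theorem 1. They identify the value function as the unique viscosity solution of the HJB equation. They then reduce this equation to a Monge–Ampère equation with infinite boundary values and analyse its solution near the boundary.

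Guo, Howison, Possamaï and Reisinger [7] solve a different version of Aldous's problem, in which the game may end early. Backhoff and Zhang [4] treat a different entropy, again by viscosity solutions.

### What is new

The contribution of this note is the proof in Section 2, together with the two by-products in Section 3.

The difficulty in Theorem 1 is that the natural test function,

$$(1-t)\,g(x),\qquad g(x)=-2\log\frac{\sin\pi x}{\pi},$$

blows up at $x=0$ and $x=1$, which is where every competitor ends. Stopping at a time $\tau$ leaves an error $\mathbb E[(1-\tau)g(M_\tau)]$ that has the wrong sign for the lower bound.

We leave the competitor untouched and replace $g$ by the corresponding function $g_a$ of a slightly longer interval. This gives an exact identity for all win-martingales, and the boundary error is replaced by the deterministic number $g(x_0)-g_a(x_0)$. The same identity also bounds the cost of the candidate. The proof therefore needs no Feller test, no localization or pasting of competitors, no estimate on a value function, and no dynamic programming or comparison principle.

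The optimizer and the function $g$ come from [2]. Dilating the domain is a classical device for equations with infinite boundary values. The invariance under rescaling of the relevant equation, here $g''=2e^{g}$, is used in the PDE analysis of [3]. Combining Itô's formula with $\psi\ge0$ is the usual verification step, as in [2, 7]. The simplification comes from applying this step directly to the dilated function and using the result for both bounds.

### Tools

We use Itô's formula, the convergence of bounded martingales, Lévy's characterization of Brownian motion, and the following textbook theorem [8, Theorems 5.2.5 and 5.2.9, Proposition 5.3.20].

> **Lipschitz SDEs.** Let $\sigma:[0,T]\times\mathbb R\to\mathbb R$ be bounded, continuous, and Lipschitz in $x$ uniformly in $t$. Then $dX_t=\sigma(t,X_t)\,dB_t$, $X_0=x_0$, has a strong solution. Solutions are pathwise unique and unique in law.

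This applies to (1) on $[0,T]$ for every $T<1$. Hence (1) has a solution on $[0,1)$, unique both pathwise and in law. No result from [2], [3], [4] or [7] is used.

## 2. Proof of Theorem 1

Throughout, "a.e." and "integrable" refer to $\mathbb P\otimes dt$ on $\Omega\times[0,1)$. For $1\le a\le\pi$ and $x\in[0,1]$, let

$$s_a(x)=\frac{\cos\big(a(x-\tfrac12)\big)}{a}\in[0,1],\qquad g_a=-2\log s_a\in[0,\infty].$$

Write $s(x)=s_\pi(x)=\sin(\pi x)/\pi$ and $g=g_\pi$. As $a\uparrow\pi$, the numerator of $s_a$ decreases and its denominator increases, so $s_a\downarrow s$ and $g_a\uparrow g$. For $a<\pi$, the function $s_a$ is positive on the *closed* interval $[0,1]$. Thus $g_a$ is smooth there, with

$$g_a'(x)=2a\tan\big(a(x-\tfrac12)\big),\qquad g_a''=\frac{2}{s_a^{2}}.$$

### Step 1. An identity for all win-martingales

Let $M$ be a win-martingale. Then $M_t=\mathbb E[M_1\mid\mathcal F_t]\in[0,1]$. Since $M_1^2=M_1$,

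$$\mathbb E\int_0^1\Sigma_t\,dt=\mathbb E M_1^2-x_0^2=x_0(1-x_0). \tag{2}$$

For $a<\pi$, put

$$R^a_t=\frac{(1-t)\,\Sigma_t}{s_a(M_t)^2}.$$

Itô's formula gives

$$d\big[(1-t)g_a(M_t)\big]=\big(R^a_t-g_a(M_t)\big)\,dt+(1-t)g_a'(M_t)\,dM_t .$$

The functions $g_a$, $g_a'$ and $1/s_a$ are bounded on $[0,1]$. So, by (2), both drift terms are integrable and the stochastic integral has mean zero. Integrating over $[0,1]$ and taking expectations gives

$$\mathbb E\int_0^1 g_a(M_t)\,dt=g_a(x_0)+\mathbb E\int_0^1R^a_t\,dt. \tag{3}$$

Since $\log R^a_t=\log(1-t)+\log\Sigma_t+g_a(M_t)$, we have

$$\psi(\Sigma_t)=\psi(R^a_t)+\Sigma_t+\log(1-t)+g_a(M_t)-R^a_t ,$$

where both sides are $+\infty$ if $\Sigma_t=0$. The two $\psi$-terms are nonnegative, and all other terms are integrable. Using (2), (3) and $\int_0^1\log(1-t)\,dt=-1$, we obtain

$$2h(M)=x_0(1-x_0)-1+g_a(x_0)+\mathbb E\int_0^1\psi(R^a_t)\,dt. \tag{4}$$

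### Step 2. Lower bound and uniqueness

As $a\uparrow\pi$,

$$R^a_t\uparrow R_t:=\frac{(1-t)\,\Sigma_t}{s(M_t)^2}\in[0,\infty],$$

with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. Fatou's lemma in (4) gives

$$h(M)\ \ge\ V+\frac12\,\mathbb E\int_0^1\psi(R_t)\,dt\ \ge\ V. \tag{5}$$

Suppose that $h(M)=V$. Then $R=1$ a.e., which means that

$$\Sigma_t=\frac{s(M_t)^2}{1-t}>0\quad\text{a.e.}$$

By Lévy's characterization, $B_t=\int_0^t\Sigma_u^{-1/2}\,dM_u$ is a Brownian motion. Since $dM_t=\sqrt{\Sigma_t}\,dB_t$, the process $M$ solves (1). This determines its law on $[0,1)$, and by continuity on $[0,1]$.

### Step 3. The solution of (1) attains the bound

Now let $M$ solve (1). The coefficient vanishes at $0$ and $1$, so $M$ stopped on first hitting $\{0,1\}$ also solves (1). By pathwise uniqueness, the stopped process equals $M$. Thus $M$ is a martingale with values in $[0,1]$, and $M_1=\lim_{t\uparrow1}M_t$ extends it to a continuous martingale on $[0,1]$. Its quadratic variation

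$$\langle M\rangle_1=\int_0^1\frac{s(M_t)^2}{1-t}\,dt$$

is almost surely finite. As $\int_0^1dt/(1-t)=\infty$, this forces $s(M_1)=0$. So $M$ is a win-martingale.

For this martingale, $R^a_t=s(M_t)^2/s_a(M_t)^2\le1$. Monotone convergence in (3) therefore gives

$$\mathbb E\int_0^1g(M_t)\,dt\le g(x_0)+1 .$$

Moreover, $\psi(\Sigma_t)=\Sigma_t-1+\log(1-t)+g(M_t)$. Hence, by (2),

$$2h(M)=x_0(1-x_0)-2+\mathbb E\int_0^1g(M_t)\,dt\ \le\ x_0(1-x_0)-1+g(x_0)=2V .$$

Together with Step 2, this proves the theorem. ∎

## 3. Two by-products

This section is not needed for Theorem 1. We first show that the left inequality in (5) is always an equality.

**Proposition 2** (exact excess entropy). *Let $\bar\sigma(t,x)=\sin(\pi x)/(\pi\sqrt{1-t})$. With the conventions of Step 2, every win-martingale satisfies*

$$h(M)=V+\frac12\,\mathbb E\int_0^1\psi\!\left(\frac{\Sigma_t}{\bar\sigma(t,M_t)^2}\right)dt .$$

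*Proof.* The argument of $\psi$ is $R_t$. By (5), we may assume that $\psi(R)$ is integrable. Then $0<R<\infty$ a.e., so $\Sigma_t>0$ and $s(M_t)>0$ a.e. Also $R$ is integrable, because

$$\psi(r)=\psi(r/2)+\frac r2-\log 2\ \ge\ \frac r2-\log2 .$$

By monotone convergence on both sides, (3) holds for $a=\pi$ with $R^\pi=R$. In particular, $g(M)$ is integrable. The passage from (3) to (4) is therefore valid for $a=\pi$, and this is the claim. ∎

The last term in Proposition 2 is the integral expression for the specific relative entropy of $M$ with respect to the Aldous martingale. The proposition is thus an analogue of Csiszár's Pythagorean identity for entropy projections [5].

Second, the terminal condition was used in Steps 1 and 2 only to confine $M$ to $[0,1]$ and to evaluate (2). Dropping it gives a sharp inequality for bounded martingales.

**Proposition 3.** *Let $(M_t)_{t\in[0,1]}$ be a continuous martingale with values in $[0,1]$, with $M_0=x_0$ and $d\langle M\rangle_t=\Sigma_t\,dt$. Then*

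$$\mathbb E\int_0^1\log\Sigma_t\,dt\ \le\ 2\log\frac{\sin(\pi x_0)}{\pi},$$

*with equality if and only if $M$ has the law of the Aldous martingale.*

*Proof.* The number $m=\mathbb E\int_0^1\Sigma_t\,dt=\mathbb E M_1^2-x_0^2$ is finite, so the left side is well defined in $[-\infty,\infty)$. Define $h(M)$ by the same formula as before. Step 1 holds with $m$ in place of $x_0(1-x_0)$. Subtracting $m-1$ from both sides of (4) gives

$$-\mathbb E\int_0^1\log\Sigma_t\,dt=g_a(x_0)+\mathbb E\int_0^1\psi(R^a_t)\,dt .$$

Fatou's lemma gives the inequality. Equality forces $R=1$ a.e., and then $M$ solves (1) as in Step 2. Conversely, the Aldous martingale satisfies (2) and $h(M)=V$, so it attains equality. ∎
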